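\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\numberwithin{equation}{section}

\begin{document}

\title{A $\Gamma$-summable parametrix and the completeness of Poincar\'e series in all weights $m\geq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety of general type, and let $M\to X$ be a Galois covering with group $\Gamma$. We prove that for all $m\geq 2$, every $m$-canonical form on $X$ is the Poincar\'e series of an integrable holomorphic $m$-canonical form on $M$. The same is true for automorphic forms on any bounded domain with compact quotient. The range $m\geq2$ is optimal. For general coverings, earlier results required a high power of a positive line bundle, depending on the geometry.

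More generally, we show that the Poincar\'e series map is surjective for every big line bundle $L$ such that $L\otimes K^{-2}$ is nef. If $L$ is also positive, then Kodaira vanishing holds on $M$ in $L^p$, for all $p\in[1,\infty]$. The proofs are based on a $\Gamma$-summable parametrix for the Dolbeault complex, constructed without any condition on the growth of $\Gamma$.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the completeness problem for Poincar\'e series. Let a discrete group $\Gamma$ act properly and holomorphically on a complex manifold $M$, with compact quotient. Let $L\to M$ be an equivariant holomorphic line bundle, and let $\cA^1(L)$ be its space of integrable holomorphic sections. Summing translates gives the \emph{Poincar\'e series map}
\begin{equation}\label{eq Theta}
\Theta\colon \cA^1(L)\to H^0(M,L)^\Gamma,\qquad \Theta\sigma=\sum_{\gamma\in\Gamma}\gamma\sigma .
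\end{equation}
The problem is to decide if $\Theta$ is surjective. The main case is $L=K^m$, where $K$ is the canonical bundle. If $M$ is a bounded domain, then this asks if every automorphic form of weight $m$ is a Poincar\'e series.

There are three kinds of earlier results.
\begin{itemize}
\item For the unit disc, surjectivity for all $m\geq2$ is classical; see \cite{Bers}. For bounded symmetric domains, it goes back to work of Selberg, Godement and Earle; see \cite{Earle}, and \cite{Wolf} for flag domains. These results use homogeneity.
\item Koll\'ar studied the problem for coverings of projective varieties in Chapter 7 of \cite{Kollar}. His Theorem 7.12 gives surjectivity under two hypotheses: that the Bergman projection on $M$ is bounded on $L^1$ and $L^\infty$, and that it reproduces bounded holomorphic sections.
\item Lu and Zelditch \cite{LZ} proved surjectivity for the powers $L^N$ of a positive line bundle, for $N$ beyond a threshold that depends on the manifold, the bundle and its metric. They left open the problem of finding the least such threshold, or an effective one. The underlying formula for Bergman kernels of high powers was also obtained by Ma and Marinescu \cite{MM}, and was recently developed further by Ioos, Lu, Ma and Marinescu \cite{ILMM}.
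\end{itemize}

Suppose that $M$ has a positive equivariant line bundle, as any covering of a projective manifold does. Our main result, Theorem \ref{thm main}, implies that
\begin{equation}\label{eq main intro}
\text{$L$ is big and $L\otimes K^{-2}$ is nef}\quad\Longrightarrow\quad\text{$\Theta$ is surjective.}
\end{equation}
This settles the problem for pluricanonical forms on all varieties of general type, and for automorphic forms on all bounded domains with compact quotient: $\Theta$ is surjective for every $m\geq 2$. It also gives an effective threshold in the surjectivity theorem of Lu and Zelditch. The number $2$ in \eqref{eq main intro} cannot be replaced by a smaller constant independent of the dimension. We also obtain an integrability exponent that is sharp for the ball (Theorem \ref{thm exponent}), and a vanishing theorem in $L^p$ (Theorem \ref{thm Lp}).

The method comes from the work of Hochs, Wang and Wang \cite{HWW} on the equivariant Atiyah--Patodi--Singer index. To sum over a conjugacy class in $\Gamma$, they represent the index by the remainders of a parametrix glued together from local pieces, and prove that these remainders are \emph{$\Gamma$-summable}. Summability comes from a spectral gap $c$. The gap gives exponential decay at a rate proportional to $\sqrt c$, and they assume that this rate exceeds the growth rate of $\Gamma$. See Theorem 2.7(b) and Proposition 4.4 in \cite{HWW}.

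We follow this plan for the Dolbeault complex. In place of the Bergman projection, we use the remainder $S=1-R\db$ of an equivariant parametrix $R$. If $R$ is summable, then every invariant holomorphic section $s$ satisfies
\[
s=\Theta\bigl(S(\chi s)\bigr),
\]
for a cutoff function $\chi$. For $L=K^2$, however, the gap given by the Bochner--Kodaira formula can be much smaller than the growth of $\Gamma$ requires. The advantage of a parametrix over the Bergman projection is that it may be built from a metric on $L$ that is \emph{not} invariant. We spend most of the curvature on such a metric, whose weight function already decays almost fast enough, and keep only a small gap $\delta$. Keeping the gap costs an amount of decay of order $\delta$, and returns an amount of order $\sqrt\delta$. This is a net gain for small $\delta$, however fast $\Gamma$ grows.

The decaying metrics are produced by the same parametrix, in an induction over powers of $K$. The form of this induction is borrowed from Siu's proof of invariance of plurigenera \cite{Siu}, in the version due to P\u aun \cite{Paun}. Related iterations of H\"older's inequality appear in work of Berndtsson and P\u aun \cite{BP} and Tsuji \cite{Tsuji}.

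\subsection*{Outline of this paper}

Section \ref{sec prelim} contains the definitions, the statements of the results, and examples showing that they are sharp. In Section \ref{sec param}, we construct the parametrix, assuming that a suitable weight function is given. In Section \ref{sec weights}, we show that such weights exist, and deduce Theorems \ref{thm main} and \ref{thm exponent}. Theorem \ref{thm Lp} is proved in Section \ref{sec Lp}.

\section{Preliminaries and results}\label{sec prelim}

\subsection{Equivariant line bundles}

Throughout, $M$ is a connected complex manifold of dimension $n\geq1$, with canonical bundle $K$. A discrete group $\Gamma$ acts properly and holomorphically on $M$, and $M/\Gamma$ is compact. The action need not be free. The group $\Gamma$ is finitely generated, and we fix a word length function $l$ on it.

By a \emph{line bundle} we mean a $\Gamma$-equivariant holomorphic line bundle $F\to M$, with a smooth invariant Hermitian metric. We write $\theta_F$ for $i$ times its Chern curvature. So $\theta_F+\ddb\log|\sigma|^2\geq 0$ for nonzero holomorphic sections $\sigma$. We call $F$ \emph{positive} if $\theta_F>0$ for some choice of invariant metric.

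\emph{We always assume that $M$ has a positive line bundle.} For a free action, this means that $M/\Gamma$ is projective. It follows that $M$ has an invariant K\"ahler form $\omega$, which is complete. Distances, volumes and norms of forms refer to the associated Riemannian metric. In particular, $|dz_j|=1$ at a point where $\omega=i\sum_j dz_j\wedge d\bar z_j$, and $|\db\rho|^2=|d\rho|^2/2$ for real functions $\rho$.

A function is \emph{quasi-psh} if it is locally the sum of a plurisubharmonic function and a smooth function, and is not identically $-\infty$. A line bundle $F$ is
\begin{itemize}
\item \emph{nef} if for all $\varepsilon>0$ there is a smooth invariant function $\xi$ such that $\theta_F+\ddb\xi\geq-\varepsilon\omega$;
\item \emph{big} if there are an $\varepsilon>0$ and an invariant quasi-psh function $\eta$ such that $\theta_F+\ddb\eta\geq\varepsilon\omega$.
\end{itemize}
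For free actions, these are the usual notions on $M/\Gamma$; see \cite{Demailly92}.

\subsection{$\Gamma$-summability}

The following is a version for functions of Definition 3.7 in \cite{HWW}.

\begin{definition}
A function $w\colon M\to[0,\infty)$ is \emph{$\Gamma$-summable} if $\sum_{\gamma\in\Gamma}\sup_{\gamma Z}w<\infty$ for every compact set $Z\subset M$.
\end{definition}

Such a function is bounded and integrable. H\"older's inequality for sums gives the following rule, for $a_1,a_2>0$ and $0<a\leq a_1+a_2$:
\begin{equation}\label{eq Holder sums}
\text{if $w_1^{1/a_1}$ and $w_2^{1/a_2}$ are $\Gamma$-summable, then so is $(w_1w_2)^{1/a}$.}
\end{equation}

Let $r$ be the distance function to a fixed point of $M$. The \emph{volume entropy} of $\omega$ is the finite number
\[
h_0:=\limsup_{t\to\infty}\frac1t\log\vol\{r\leq t\}.
\]
If $h>h_0$, then $e^{-hr}$ is integrable. Because $r$ is Lipschitz, $e^{-hr}$ is then also $\Gamma$-summable.

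For $0<p<\infty$, let $\cA^p(F)$ be the space of holomorphic sections $\sigma$ of $F$ with $\int_M|\sigma|^p<\infty$. It is independent of the invariant metrics used. By the sub-mean value inequality, a holomorphic section $\sigma$ lies in $\cA^p(F)$ if and only if $|\sigma|^p$ is $\Gamma$-summable. So $\cA^p(F)$ increases with $p$, and the series \eqref{eq Theta} converges absolutely and locally uniformly on $\cA^1(F)$. We will detect sections in these spaces through the H\"older inequality
\begin{equation}\label{eq Holder}
\int_M|\sigma|^{\frac{2}{1+b}}\leq\Bigl(\int_M|\sigma|^2W^{-1}\Bigr)^{\frac1{1+b}}\Bigl(\int_MW^{1/b}\Bigr)^{\frac b{1+b}},
\end{equation}
where $b>0$ and $W>0$ almost everywhere.

\subsection{The main result}

\begin{theorem}\label{thm main}
Let $m\geq2$ be an integer. Let $L$ be a big line bundle such that $L\otimes K^{-m}$ is nef. Then there is a $p\in(0,2/m)$ such that
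\[
\Theta(\cA^p(L))=H^0(M,L)^\Gamma .
\]
In particular, the Poincar\'e series map \eqref{eq Theta} is surjective.
\end{theorem}

If $K$ is big, then we may take $L=K^m$.

\begin{corollary}\label{cor general type}
Let $X$ be a smooth projective variety of general type, and let $M\to X$ be a connected Galois covering. For all $m\geq2$, every element of $H^0(X,K_X^m)$ is the Poincar\'e series of a section in $\cA^{2/m}(K^m)\subset\cA^1(K^m)$.
\end{corollary}

On a bounded domain, the Bergman kernel defines an invariant metric on $K$ with positive curvature. So Theorem \ref{thm main} applies, and takes the following classical form.

\begin{corollary}
Let $D\subset\C^n$ be a bounded domain, and let $\Gamma$ be a discrete group of automorphisms of $D$ with compact quotient. For all $m\geq 2$, every holomorphic automorphic form of weight $m$ equals
\[
\sum_{\gamma\in\Gamma}\varphi(\gamma z)\det(\gamma'(z))^m,
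\]
for a holomorphic function $\varphi$ on $D$ such that $|\varphi|^{2/m}$ is Lebesgue integrable.
\end{corollary}

The case $m=2$ of Theorem \ref{thm main} makes the surjectivity theorem in \cite{LZ} effective.

\begin{corollary}
Let $L$ be a positive line bundle, and let $N\geq1$. The Poincar\'e series map for $L^N$ is surjective if $L^N\otimes K^{-2}$ is nef. In particular, if $\omega=\theta_L$ and $\Ric(\omega)\geq-\kappa\omega$, then it is surjective for all $N\geq2\kappa$.
\end{corollary}
\begin{proof}
The bundle $L^N$ is big. For the metric on $K$ induced by $\omega$, the curvature form of $L^N\otimes K^{-2}$ is $N\omega+2\Ric(\omega)$.
\end{proof}

If $K$ is positive, then the exponent $p$ can be made explicit.

\begin{theorem}\label{thm exponent}
Suppose that $\theta_K>0$, and let $h_0$ be the volume entropy of $\omega=\theta_K$. Set
\[
\lambda_0:=\tfrac12\Bigl(1+\sqrt{1+8/h_0^2}\Bigr)\in(1,\infty].
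\]
Then $\Theta(\cA^p(K^m))=H^0(M,K^m)^\Gamma$ whenever $m\geq2$ and $\frac{2}{m\lambda_0}<p\leq1$.
\end{theorem}

Our last result says that for positive $L$, the two hypotheses used by Koll\'ar hold for a projection that need not be orthogonal, and that the higher $L^p$-cohomology vanishes.

\begin{theorem}\label{thm Lp}
Let $L$ be a positive line bundle such that $L\otimes K^{-2}$ is nef. Then there are $\Gamma$-equivariant integral operators $\Pi$ and $T$, bounded on $L^p$ for all $p\in[1,\infty]$, such that for all such $p$,
\begin{itemize}
\item[(a)] $\Pi$ is a projection from the $L^p$-sections of $L$ onto the holomorphic ones;
\item[(b)] $\db Tf=f$ for all $\db$-closed $L$-valued $(0,q)$-forms $f$ in $L^p$, with $q\geq1$.
\end{itemize}
Furthermore, for any subgroup $\Gamma'<\Gamma$, every $\Gamma'$-invariant holomorphic section of $L$ that is integrable over $M/\Gamma'$ equals $\sum_{\gamma\in\Gamma'}\gamma\sigma$ for some $\sigma\in\cA^1(L)$.
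\end{theorem}

\begin{remark}\label{rem sharp}
Let $M$ be the unit ball in $\C^n$, and let $\Gamma<\mathrm{SU}(n,1)$ be a torsion-free cocompact lattice. Then $K=H^{n+1}$ for a positive line bundle $H$, which has a holomorphic frame of squared norm $1-|z|^2$. The invariant volume is a multiple of $(1-|z|^2)^{-n-1}$ times Lebesgue measure. Spherical means of $|\varphi|^p$ are nondecreasing for holomorphic $\varphi$, so
\begin{equation}\label{eq ball}
\cA^p(H^k)\neq0\quad\Longleftrightarrow\quad kp>2n.
\end{equation}
This has three consequences.
\begin{itemize}
\item For $n=1$, we have $\cA^1(K)=0$. So Corollary \ref{cor general type} fails for $m=1$, for the universal cover of every curve of genus at least $2$.
\item Let $n\geq2$ and $L=H^{2n}$, which is numerically $\frac{2n}{n+1}K$. Then $\cA^1(L)=0$, whereas $H^0(M,L)^\Gamma\neq0$ by Kodaira vanishing and Hirzebruch proportionality. So for no constant $c<2$ does ampleness of $L$ and $L-cK$ imply surjectivity in all dimensions.
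\item For $\omega=\theta_K=-(n+1)\ddb\log(1-|z|^2)$, we have $h_0^2=2n^2/(n+1)$, and hence $\lambda_0=(n+1)/n$. So the lower bound on $p$ in Theorem \ref{thm exponent} is exactly the one forced by \eqref{eq ball}.
\end{itemize}
Bigness cannot be dropped either: on the universal cover of an abelian variety, $\cA^1(K^m)=0$ for all $m$.
\end{remark}

\begin{remark}
We make no claim about integrability of the Bergman kernel itself. In particular, our results concern the surjectivity theorem in \cite{LZ}, and not the threshold for the identity between Bergman kernels proved there.
\end{remark}

\section{A parametrix from a weight}\label{sec param}

In this section and the next, $h$ is a fixed number larger than the volume entropy of $\omega$. The letter $c$ denotes constants that may change from line to line.

\begin{definition}\label{def weight}
Let $\theta$ be a smooth invariant real $(1,1)$-form, and let $a>0$. A \emph{$(\theta,a)$-weight} is a quasi-psh function $\Phi$ on $M$ such that
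\begin{itemize}
\item[(i)] $\theta+\ddb\Phi\geq0$;
\item[(ii)] for each $\gamma\in\Gamma$, there is a constant $c_\gamma$ such that $\Phi\circ\gamma\leq\Phi+c_\gamma$;
\item[(iii)] $e^{\Phi/a}$ is $\Gamma$-summable.
\end{itemize}
\end{definition}

This section is devoted to the following proposition. In \eqref{eq gap growth}, the term $a$ is the decay supplied by the weight, and the last term compares the spectral gap with the growth of $\Gamma$.

\begin{proposition}\label{prop lift}
Let $F$ be a line bundle, let $\delta,a>0$, and let $\Phi$ be a $(\theta_F-\delta\omega,a)$-weight. Suppose that
\begin{equation}\label{eq gap growth}
1\leq b<a+\frac{2\sqrt{2\delta}}{h},
\end{equation}
and set $p:=2/(1+b)$. Let $v$ be an invariant holomorphic section of a line bundle $E$, such that $|v|^2e^{-\Phi}$ is locally integrable.
\begin{itemize}
\item[(a)] If $E=K\otimes F$, then $v\in\Theta(\cA^p(K\otimes F))$.
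\item[(b)] For all $t\in\cA^1(K\otimes F\otimes E^{-1})$, the section $vt$ is a locally uniform limit of sections in $\cA^p(K\otimes F)$.
\end{itemize}
\end{proposition}

By a \emph{$q$-form} we will mean a $(0,q)$-form with values in $K\otimes F$.

\subsection{A spectral gap and exponential decay}

We use Demailly's version of the H\"ormander--Andreotti--Vesentini estimate. The following is a special case of Th\'eor\`eme 5.1 in \cite{Demailly82}, and holds on any complete K\"ahler manifold.

\begin{theorem}\label{thm Demailly}
Let $\Phi$ be a quasi-psh function such that $\theta_F+\ddb\Phi\geq\delta\omega$, with $\delta>0$. Let $q\geq1$, and let $f$ be a $\db$-closed $q$-form such that $\int_M|f|^2e^{-\Phi}<\infty$. Then $f=\db u$ for a $(q-1)$-form $u$ such that
\[
\int_M|u|^2e^{-\Phi}\leq\frac1\delta\int_M|f|^2e^{-\Phi}.
\]
\end{theorem}

The next lemma is an Agmon-type estimate. For closely related estimates, see \cite{BC,Delin,DF}.

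\begin{lemma}\label{lem Agmon}
Let $\Phi$ and $\delta$ be as in Theorem \ref{thm Demailly}, let $0\leq\beta<\sqrt{2\delta}$, and set $W:=e^{\Phi-2\beta r}$. Let $q\geq1$, and let $f$ be a $\db$-closed $q$-form with $\int_M|f|^2W^{-1}<\infty$. Then $f=\db u$ for a form $u$ such that
\[
\int_M|u|^2W^{-1}\leq\bigl(\sqrt\delta-\beta/\sqrt2\bigr)^{-2}\int_M|f|^2W^{-1}.
\]
\end{lemma}
\begin{proof}
Let $\mathcal H^q$ be the Hilbert space of $q$-forms with $\int_M|f|^2e^{-\Phi}<\infty$. It embeds continuously into $L^2_{\mathrm{loc}}$, so the maximal extension $d$ of $\db$ is closed. The function $e^{-\Phi}$ is integrable near every point where $\Phi$ is finite (Theorem 4.4.5 in \cite{Hormander}). So it is locally integrable on an open set of full measure. Smooth forms with compact support in that set are dense in $\mathcal H^q$, so $d$ is densely defined.

Let $q\geq1$, and let $g\in\mathcal H^q$ be in the domains of $d$ and $d^*$. Write $g=g_1+g_2$, with $g_1\in\ker d$ and $g_2\perp\ker d$. By Theorem \ref{thm Demailly}, we have $g_1=du$ with $\|u\|\leq\delta^{-1/2}\|g_1\|$. Hence
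\[
\|g_1\|^2=(d^*g,u)\leq\delta^{-1/2}\|d^*g\|\,\|g_1\|.
\]
And $g_2$ is the solution of $dg_2=dg$ with the smallest norm, so $\|g_2\|\leq\delta^{-1/2}\|dg\|$. This gives the spectral gap
\begin{equation}\label{eq gap}
\|dg\|^2+\|d^*g\|^2\geq\delta\|g\|^2.
\end{equation}

Let $e$ be exterior multiplication by $\beta\,\db r$. Since $r$ is $1$-Lipschitz, we have
\[
|eg|^2+|e^*g|^2=\beta^2|\db r|^2|g|^2\leq\tfrac12\beta^2|g|^2
\]
almost everywhere. Multiplication by $e^{\beta r}$ is a unitary map from the $L^2$-space with weight $W^{-1}$ onto $\mathcal H^q$. It transforms the maximal extension of $\db$ into $d_\beta:=d-e$. As $e$ is bounded, $d_\beta$ and $d_\beta^*$ have the same domains as $d$ and $d^*$. By \eqref{eq gap} and the triangle inequality in $\mathcal H^{q+1}\oplus\mathcal H^{q-1}$,
\[
\bigl(\|d_\beta g\|^2+\|d_\beta^*g\|^2\bigr)^{1/2}\geq\bigl(\sqrt\delta-\beta/\sqrt2\bigr)\|g\|.
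\]
Because $d_\beta^2=0$, the usual duality argument (Lemma 4.1.1 in \cite{Hormander}) now gives the claim.
\end{proof}

\subsection{A parametrix}\label{sec R}

Consider the setting of Proposition \ref{prop lift}. Choose $\beta\in(0,\sqrt{2\delta})$ such that $b\leq a+2\beta/h$, and set
\[
W:=e^{\Phi-2\beta r}.
\]
By \eqref{eq Holder sums}, the functions $W^{1/b}$ and $W$ are $\Gamma$-summable.

Let $V^q$ be the Hilbert space of $q$-forms $f$ with $\int_M|f|^2W^{-1}<\infty$. Let $D^q$ be the space of $f\in V^q$ such that $\db f\in V^{q+1}$, with the graph norm. Let $D^q_c\subset D^q$ be the subspace of forms with compact support. These spaces have the following properties.
\begin{itemize}
\item Every $\gamma\in\Gamma$ acts boundedly on $V^q$ and $D^q$. This follows from Definition \ref{def weight}(ii) and boundedness of $r\circ\gamma-r$.
\item The space $V^q$ embeds continuously into the unweighted space $L^1$, by \eqref{eq Holder} with $b$ replaced by $1$. The action on $L^1$ is isometric.
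\item The holomorphic elements of $V^0$ lie in $\cA^p(K\otimes F)$, by \eqref{eq Holder}.
\end{itemize}
Fix a nonnegative function $\chi\in C^\infty_c(M)$ such that $\sum_{\gamma\in\Gamma}\gamma\chi=1$.

The solution operators provided by Lemma \ref{lem Agmon} are not equivariant. We glue their translates together, starting in the top degree. This is the standard construction of a chain homotopy on a complex of projective modules.

\begin{lemma}\label{lem R}
There are $\Gamma$-equivariant linear maps $R_q\colon D^q_c\to D^{q-1}$, for $q\geq1$, bounded on the forms supported in any given compact set, such that
\begin{equation}\label{eq homotopy}
\db R_qf+R_{q+1}\db f=f
\end{equation}
for all $q\geq1$ and $f\in D^q_c$.
\end{lemma}
\begin{proof}
Set $R_q:=0$ for $q>n$. Let $1\leq q\leq n$, and suppose that the maps have been constructed in all degrees above $q$. By Lemma \ref{lem Agmon}, taking the solution with the smallest norm defines a bounded linear right inverse
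\[
G_q\colon V^q\cap\ker\db\to D^{q-1}
\]
of $\db$. If $g\in D^q_c$, then \eqref{eq homotopy} in degree $q+1$ gives $\db R_{q+1}\db g=\db g$. So $(1-R_{q+1}\db)g$ lies in $V^q\cap\ker\db$. For $f\in D^q_c$, we may therefore set
\[
R_qf:=\sum_{\gamma\in\Gamma}\gamma\,G_q(1-R_{q+1}\db)(\chi\cdot\gamma^{-1}f).
\]
If $f$ is supported in a given compact set, then only a fixed finite set of $\gamma$ contributes. This gives the boundedness property. Equivariance follows by reindexing the sum. Finally, equivariance of $R_{q+1}$ implies that
\[
\db R_qf=\sum_{\gamma\in\Gamma}(1-R_{q+1}\db)\bigl((\gamma\chi)f\bigr)=f-R_{q+1}\db f.\qedhere
\]
\end{proof}

The remainder of this parametrix in degree zero is
\[
S:=1-R_1\db\colon D^0_c\to D^0.
\]
Applying \eqref{eq homotopy} to $\db f$, we see that $\db Sf=0$. Hence
\begin{equation}\label{eq image S}
S(D^0_c)\subset\cA^p(K\otimes F).
\end{equation}

\subsection{Proof of Proposition \ref{prop lift}}

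(a) For any form $u$ in $L^1$, the series $\Theta u=\sum_\gamma\gamma u$ converges in $L^1_{\mathrm{loc}}$, and $\Theta(\gamma u)=\Theta u$. So for $g\in D^1_c$, equivariance of $R_1$ gives
\begin{equation}\label{eq descend}
\Theta R_1g=\sum_{\gamma}\Theta R_1\bigl((\gamma\chi)g\bigr)=\sum_\gamma\Theta R_1(\chi\cdot\gamma^{-1}g)=\Theta R_1(\chi\,\Theta g),
\end{equation}
where the two sums have finitely many nonzero terms. The assumption on $v$ implies that $\chi v\in D^0_c$. We have $\Theta(\chi v)=v$, so $g:=\db(\chi v)$ satisfies $\Theta g=\db v=0$. By \eqref{eq descend},
\[
\Theta S(\chi v)=v-\Theta R_1g=v.
\]
The claim follows from \eqref{eq image S}.

(b) For $j\geq1$, set
\begin{equation}\label{eq chi j}
\chi_j:=\sum_{l(\gamma)\leq j}\gamma\chi.
\end{equation}
These functions have compact supports, take values in $[0,1]$, and have uniformly bounded derivatives. On any given compact set, they equal $1$ for large $j$. We have $\chi_jvt\in D^0_c$. The form $g_j:=\db(\chi_jvt)$ is $\db$-closed, and $|g_j|\leq c|v||t|$.

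Set $t_\gamma:=\sup_{\gamma\supp\chi}|t|$, so that $\sum_\gamma t_\gamma<\infty$. The function $|v|$ is invariant, and $|v|^2W^{-1}$ is integrable on $\supp\chi$. So the norm of $\chi\cdot\gamma^{-1}g_j$ in $D^1$ is at most $ct_\gamma$, with $c$ independent of $j$ and $\gamma$. By Lemma \ref{lem R} and the embedding $V^0\subset L^1$,
\[
\bigl\|R_1\bigl((\gamma\chi)g_j\bigr)\bigr\|_{L^1}=\bigl\|R_1(\chi\cdot\gamma^{-1}g_j)\bigr\|_{L^1}\leq ct_\gamma .
\]
For fixed $\gamma$, the left hand side is zero for large $j$. Summing over $\gamma$ and using dominated convergence, we find that $R_1g_j\to0$ in $L^1$. Hence
\[
S(\chi_jvt)=\chi_jvt-R_1g_j\to vt
\]
in $L^1$. The sections $S(\chi_jvt)$ lie in $\cA^p(K\otimes F)$ by \eqref{eq image S}. Because they are holomorphic, the convergence is locally uniform. \qed

\section{Weights exist}\label{sec weights}

Let $m$ and $L$ be as in Theorem \ref{thm main}. Write
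\[
B:=L\otimes K^{-m},\qquad\alpha:=\frac1m\theta_L=\theta_K+\frac1m\theta_B.
\]
Because $L$ is big, we can choose the invariant K\"ahler form $\omega$ and an invariant quasi-psh function $\eta$ such that
\begin{equation}\label{eq eta}
\alpha+\ddb\eta\geq\omega.
\end{equation}
Let $h$ be larger than the volume entropy of this form $\omega$. We fix $\delta\in(0,1)$ and $\lambda$ such that $e^{-\delta\eta}$ is locally integrable, and
\begin{equation}\label{eq lambda}
1<\lambda<\frac{1+2\sqrt{2\delta}/h}{1+\delta}.
\end{equation}
This is possible for all small enough $\delta$. Indeed, the integrability condition then holds by Skoda's theorem \cite{Skoda} and compactness of $M/\Gamma$. And the right hand side of \eqref{eq lambda} is larger than $1$ if $\delta<8/h^2$.

The remaining step towards Theorem \ref{thm main} is the following.

\begin{proposition}\label{prop weight}
Let $s$ be a nonzero invariant holomorphic section of a line bundle $E$ with $\theta_E\leq\theta_L$. Set $F:=L\otimes K^{-1}$. Then there are $\delta',a>0$ and a $(\theta_F-\delta'\omega,a)$-weight $\Phi$ such that
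\[
m\lambda-1<a+\frac{2\sqrt{2\delta'}}h,
\]
and such that $|s|^2e^{-\Phi}\leq ce^{-\delta\eta}$ almost everywhere on every compact set, for a constant $c$ depending on that set.
\end{proposition}

We will use this with $E=L$, and in Section \ref{sec Lp} with $E$ trivial and $s=1$.

\subsection{Sections and weights}

Proposition \ref{prop lift} produces sections from weights. The next lemma goes in the opposite direction.

\begin{lemma}\label{lem sections to weight}
Let $F$ be a line bundle, and let $a\geq1$. Let $u\geq0$ be an invariant function that is not identically zero. Suppose that for every $x\in M$, there are finitely many $\sigma_i\in\cA^{2/a}(F)$ such that $u\leq\sum_i|\sigma_i|^2$ near $x$. Then there is a $(\theta_F,a)$-weight $\Phi$ such that $u\leq ce^{\Phi}$ on every compact set, with $c$ depending on that set.
\end{lemma}
\begin{proof}
Since $M/\Gamma$ is compact, there is one finite family $\sigma_i$ for which $u\leq\sum_i|\sigma_i|^2$ on an open set $U$ with $\Gamma U=M$. Choose $N$ so large that $\sum_\gamma e^{-Nl(\gamma)/a}$ converges, and define $\Phi$ by
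\[
e^\Phi:=\sum_{\gamma\in\Gamma}e^{-Nl(\gamma)}\sum_i|\gamma\sigma_i|^2.
\]
The series converges uniformly, because the sections $\sigma_i$ are bounded. So $\Phi$ is quasi-psh, and $\theta_F+\ddb\Phi\geq0$. Subadditivity of $l$ gives $\Phi\circ\gamma\leq\Phi+Nl(\gamma)$. Since $a\geq1$,
\[
e^{\Phi/a}\leq\sum_{\gamma\in\Gamma}e^{-Nl(\gamma)/a}\sum_i|\gamma\sigma_i|^{2/a},
\]
and the right hand side is $\Gamma$-summable. Finally, $u\leq e^{Nl(\gamma)}e^\Phi$ on $\gamma U$.
\end{proof}

To start the induction, we use a case where the spectral gap alone outweighs the growth of $\Gamma$.

\begin{lemma}\label{lem generate}
For every $p\in(0,1]$, there is a constant $C_p$ with the following property. If $F$ is a line bundle with $\theta_F\geq C_p\omega$, then for every $x\in M$ there is a $t\in\cA^p(K\otimes F)$ with $t(x)\neq0$.
\end{lemma}
\begin{proof}
For each $x$, there is a compactly supported function $\psi_x\leq0$, smooth away from $x$, that equals $n\log|z-z(x)|^2$ near $x$ for some holomorphic coordinates $z$. Using finitely many charts and cutoff functions, and their translates, we can arrange that $\ddb\psi_x\geq-c_0\omega$, with $c_0$ independent of $x$. Set
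\[
b:=2/p-1,\qquad\beta:=bh/2,\qquad C_p:=c_0+\beta^2.
\]

Let $f$ be a smooth, compactly supported section of $K\otimes F$ that is holomorphic near $x$, with $f(x)\neq0$. We have $\theta_F+\ddb\psi_x\geq\beta^2\omega$. So Lemma \ref{lem Agmon} gives a solution of $\db u=\db f$ such that $\int_M|u|^2e^{2\beta r-\psi_x}<\infty$. The section $u$ is holomorphic near $x$, where $e^{-\psi_x}$ is not integrable. Hence $u(x)=0$. So $t:=f-u$ is holomorphic, $t(x)\neq0$, and $\int_M|t|^2e^{2\beta r}<\infty$. By \eqref{eq Holder} with $W=e^{-2\beta r}$, we have $t\in\cA^p(K\otimes F)$.
\end{proof}

\subsection{A tower of weights}

Let $E$ and $s$ be as in Proposition \ref{prop weight}, and set $p_0:=\min(1,2/\lambda)$. Let $A$ be a power of a positive line bundle, so high that for $j=0,\dots,m-1$,
\begin{equation}\label{eq A}
\theta_A+(j-1)\theta_K\geq C_{p_0}\omega\qquad\text{and}\qquad\theta_A-\frac jm\theta_B\geq\omega.
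\end{equation}
For $k\geq1$, write $k=q_km+j_k$ with $0\leq j_k<m$, and set
\[
L_k:=L^{q_k}\otimes K^{j_k}\otimes A.
\]
Then $\theta_{L_k}=k\alpha+\theta_A-\frac{j_k}m\theta_B$. So there is a constant $c_1$, independent of $k$, such that
\begin{equation}\label{eq Lk}
k\alpha+\omega\leq\theta_{L_k}\leq k\alpha+c_1\omega.
\end{equation}
By \eqref{eq A} and the assumption $\theta_E\leq\theta_L$, Lemma \ref{lem generate} applies to $K^{-1}\otimes L_k\otimes E^{-q_k}$. Hence
\begin{equation}\label{eq generated}
\text{the sections in $\cA^{p_0}(L_k\otimes E^{-q_k})$ have no common zero.}
\end{equation}

\begin{lemma}\label{lem tower}
For every $k\geq1$, there is a $(\theta_{L_k},\lambda k)$-weight $\Phi_k$ such that $|s|^{2q_k}\leq ce^{\Phi_k}$ on every compact set, with $c$ depending on $k$ and that set.
\end{lemma}
\begin{proof}
We have $q_1=0$ and $p_0\leq2/\lambda$. So the case $k=1$ follows from \eqref{eq generated} and Lemma \ref{lem sections to weight}.

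Suppose that $\Phi_k$ is given. The line bundle $F_k:=L_{k+1}\otimes K^{-1}$ equals $L_k\otimes B$ if $m$ divides $k+1$, and $L_k$ otherwise. Because $B$ is nef, there is a smooth invariant function $\xi$ such that
\[
\theta_{F_k}+\ddb\xi\geq\theta_{L_k}-\frac\delta k\omega.
\]
Set
\[
\Psi:=\Bigl(1-\frac\delta k\Bigr)\Phi_k+\delta\eta+\xi.
\]
By \eqref{eq eta} and \eqref{eq Lk},
\[
\theta_{F_k}+\ddb\Psi\geq\frac\delta k(\theta_{L_k}-\omega)+\delta(\omega-\alpha)\geq\delta\omega.
\]
The function $\delta\eta+\xi$ is invariant and bounded above. It follows that $\Psi$ is a $(\theta_{F_k}-\delta\omega,\lambda(k-\delta))$-weight. By \eqref{eq lambda}, the number $b:=\lambda(k+1)-1$ satisfies
\[
1\leq b<\lambda(k-\delta)+\frac{2\sqrt{2\delta}}h.
\]
Set $v:=s^{q_{k+1}}$. Since $q_{k+1}\geq q_k$ and $|s|$ is bounded, we have
\[
|v|^2e^{-\Psi}\leq c\,|s|^{2q_{k+1}-2(1-\delta/k)q_k}e^{-\delta\eta}\leq ce^{-\delta\eta}
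\]
almost everywhere on any compact set. So $|v|^2e^{-\Psi}$ is locally integrable, and Proposition \ref{prop lift} applies.

Let $x\in M$. By \eqref{eq generated}, there is a $t\in\cA^1(L_{k+1}\otimes E^{-q_{k+1}})$ with $t(x)\neq0$. By Proposition \ref{prop lift}(b), the section $vt$ is the locally uniform limit of a sequence
\[
\sigma_i\in\cA^{2/(\lambda(k+1))}(L_{k+1}).
\]
Trivialise $L_{k+1}$ near $x$. The germs of the $\sigma_i$ generate an ideal in the local ring of $M$ at $x$. This ring is Noetherian, so finitely many of the $\sigma_i$ generate that ideal. Its ideals are also closed under uniform convergence on a fixed neighbourhood of $x$ (Theorem 6.3.5 in \cite{Hormander}). So the germ of $vt$ lies in the ideal. As $t(x)\neq0$, we find that
\[
|s|^{2q_{k+1}}=|v|^2\leq c\sum_{i\leq i_0}|\sigma_i|^2
\]
near $x$, for some $i_0$. Lemma \ref{lem sections to weight} now gives $\Phi_{k+1}$.
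\end{proof}

\subsection{Proof of Proposition \ref{prop weight}}

By \eqref{eq lambda}, there is a $\delta'\in(0,\delta)$ such that
\begin{equation}\label{eq delta prime}
\lambda(1+\delta)<1+\frac{2\sqrt{2\delta'}}h.
\end{equation}
Set $\mu:=m-1-\delta>0$ and $\varepsilon:=(\delta-\delta')/2$. Choose $k$ such that $\mu c_1/k\leq\varepsilon$. Choose a smooth invariant function $\xi$ such that $\frac1m\theta_B+\ddb\xi\geq-\varepsilon\omega$. With $\Phi_k$ as in Lemma \ref{lem tower}, set
\[
\Phi:=\frac\mu k\Phi_k+\delta\eta+\xi.
\]
We have $\theta_F=(m-1)\alpha+\frac1m\theta_B$. So by \eqref{eq eta} and \eqref{eq Lk},
\[
\theta_F+\ddb\Phi\geq(m-1)\alpha-\varepsilon\omega-\frac\mu k(k\alpha+c_1\omega)+\delta(\omega-\alpha)\geq\delta'\omega.
\]
Hence $\Phi$ is a $(\theta_F-\delta'\omega,a)$-weight, with $a:=\lambda\mu$. The inequality $m\lambda-1<a+2\sqrt{2\delta'}/h$ is equivalent to \eqref{eq delta prime}. Finally, $\mu q_k/k\leq\mu/m<1$. So almost everywhere on any compact set,
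\[
|s|^2e^{-\Phi}\leq c\,|s|^{2-2\mu q_k/k}e^{-\delta\eta}\leq ce^{-\delta\eta}.
\]
This completes the proof. \qed

\subsection{Proofs of Theorems \ref{thm main} and \ref{thm exponent}}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $s\in H^0(M,L)^\Gamma$ be nonzero. Apply Proposition \ref{prop weight} with $E=L$. Then $|s|^2e^{-\Phi}$ is locally integrable. Because $m\geq2$ and $\lambda>1$, the number $b:=m\lambda-1$ is at least $1$. So Proposition \ref{prop lift}(a) implies that
\begin{equation}\label{eq conclusion}
s\in\Theta\bigl(\cA^{2/(m\lambda)}(L)\bigr).
\end{equation}
The number $\lambda>1$ was chosen independently of $s$, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm exponent}]
For $L=K^m$, we may take $\omega=\alpha=\theta_K$ and $\eta=0$ in \eqref{eq eta}. Then the integrability condition on $\delta$ is vacuous. For $h>h_0$, let $\lambda_h>1$ be the solution of $\lambda_h(\lambda_h-1)=2/h^2$, and take $\delta:=1-1/\lambda_h$. Then $2\sqrt{2\delta}/h=2(\lambda_h-1)$, so the right hand side of \eqref{eq lambda} equals $\lambda_h$. As $h$ decreases to $h_0$, the number $\lambda_h$ increases to $\lambda_0$. So \eqref{eq conclusion} holds for all $\lambda\in(1,\lambda_0)$.
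\end{proof}

\section{The Dolbeault complex in $L^p$}\label{sec Lp}

So far, the parametrix has only been applied to forms with compact support. We now assume that $L$ is positive, and modify the parametrix so that it acts on all $L^p$-spaces.

\subsection{A $\Gamma$-summable kernel}

Let $L$ be as in Theorem \ref{thm Lp}, with $\theta_L>0$. Apply Proposition \ref{prop weight} with $m=2$, $\omega=\alpha$, $\eta=0$, $E$ trivial and $s=1$. The resulting weight $\Phi$ is locally bounded. Let $W$, $R=(R_q)$ and $S$ be as in Subsection \ref{sec R}, for this weight and $b=1$. Now $D^q_c$ contains all smooth $q$-forms with compact support.

The Dolbeault complex is elliptic, and the action is proper and cocompact. So there is an equivariant, properly supported pseudo-differential operator $Q$ of order $-1$, lowering degrees by one, such that
\[
J:=1-\db Q-Q\db
\]
has a smooth kernel $J(x,y)$. One may take $Q$ to be $\db^*$ times an equivariant, properly supported parametrix of the Dolbeault Laplacian, constructed as in \cite{Atiyah}. The operator $J$ commutes with $\db$, and fixes holomorphic sections. On smooth forms with compact support, define
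\[
T:=Q+QJ+JRJ,\qquad\Pi:=JSJ=SJ.
\]
The terms $Q+QJ$ contribute $1-J^2$ to $\db T+T\db$. So \eqref{eq homotopy} and the definition of $S$ give
\begin{equation}\label{eq T}
\begin{aligned}
\db T+T\db&=1&&\text{in degrees $q\geq1$;}\\
T\db&=1-\Pi&&\text{in degree $0$.}
\end{aligned}
\end{equation}

\begin{lemma}\label{lem kernel}
Let $P$ be $R$ or $S$. Then $JPJ$ has a smooth kernel $\kappa$, and for every compact set $Z\subset M$,
\[
\sum_{\gamma\in\Gamma}\ \sup_{\gamma Z\times Z}|\kappa|<\infty.
\]
\end{lemma}
\begin{proof}
Set $u_y:=P(J(\cdot,y))$. In a local frame in the variable $y$, this is a smooth function of $y$ with values in a sum of spaces $V^q$, by the boundedness property in Lemma \ref{lem R}. The kernel of $JPJ$ is $\kappa(x,y)=(Ju_y)(x)$, which is smooth.

Because $J$ is equivariant and properly supported, $Z$ has a compact neighbourhood $Z'$ such that
\[
\sup_{x\in\gamma Z}|\kappa(x,y)|\leq c\|u_y\|_{L^2(\gamma Z')}
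\]
for all $\gamma$ and $y$. Set
\[
e_\gamma:=\sum_{i=0}^{n+1}\int_{Z'}\int_{\gamma Z'}|\nabla_y^iu_y(x)|^2\,W(x)^{-1}\,dx\,dy.
\]
The sets $\gamma Z'$ have bounded overlap, so $\sum_\gamma e_\gamma<\infty$. The Sobolev inequality in $y$, for functions with values in $L^2(\gamma Z')$, gives
\[
\sup_{y\in Z}\|u_y\|_{L^2(\gamma Z')}\leq c\,e_\gamma^{1/2}\Bigl(\sup_{\gamma Z'}W\Bigr)^{1/2},
\]
with $c$ independent of $\gamma$. Since $W$ is $\Gamma$-summable, the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm Lp}}

The kernel of $Q+QJ$ is supported within a bounded distance of the diagonal, and is bounded by $c\,d(x,y)^{1-2n}$. Together with Lemma \ref{lem kernel} and equivariance, this shows that the kernels of $T$ and $\Pi$ are integrable in each variable, uniformly in the other. By Schur's test, these kernels and their pointwise norms define bounded operators on $L^p$, for all $p\in[1,\infty]$. By mollification in charts, the identities \eqref{eq T} extend to compactly supported forms $f$ such that $f$ and $\db f$ are in $L^1$.

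Let $f\in L^p$ be $\db$-closed, and let $\chi_j$ be as in \eqref{eq chi j}. Then \eqref{eq T} applies to $\chi_jf$. We have $\chi_jf\to f$ and $\db(\chi_jf)\to0$ pointwise, and both sequences are bounded by $c|f|$. By dominated convergence,
\[
T(\chi_jf)\to Tf,\qquad T\db(\chi_jf)\to0
\]
in $L^1_{\mathrm{loc}}$. In degree zero, we similarly have $\Pi(\chi_jf)\to\Pi f$. Hence $\db Tf=f$ if $f$ has positive degree, which is part (b), and $\Pi f=f$ if $f$ is a holomorphic section.

The kernel of $\Pi=SJ$ is holomorphic in the first variable. For any section $f$ in $L^p$, the integral defining $\Pi f$ converges locally uniformly by Lemma \ref{lem kernel}. So $\Pi f$ is holomorphic, and part (a) follows.

Finally, let $s$ be a $\Gamma'$-invariant holomorphic section that is integrable over $M/\Gamma'$. For compact $Z\subset M$, the number of points in which a $\Gamma'$-orbit meets $\gamma Z$ is bounded independently of $\gamma$. So the sub-mean value inequality implies that $s$ is bounded. Let $\chi'$ be the sum of the functions $\gamma\chi$ over a set of representatives of $\Gamma'\backslash\Gamma$. Then $\sum_{\gamma\in\Gamma'}\gamma\chi'=1$, and $\chi's$ is integrable. Hence $\sigma:=\Pi(\chi's)$ lies in $\cA^1(L)$. By part (a) for $p=\infty$, dominated convergence and equivariance of $\Pi$,
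\[
s=\Pi s=\sum_{\gamma\in\Gamma'}\Pi\bigl((\gamma\chi')s\bigr)=\sum_{\gamma\in\Gamma'}\gamma\sigma .
\]
This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Atiyah} M.~F. Atiyah, Elliptic operators, discrete groups and von Neumann algebras, \emph{Ast\'erisque} 32--33 (1976), 43--72.

\bibitem{BC} B. Berndtsson and Ph. Charpentier, A Sobolev mapping property of the Bergman kernel, \emph{Math. Z.} 235 (2000), 1--10.

\bibitem{BP} B. Berndtsson and M. P\u aun, Bergman kernels and subadjunction, arXiv:1002.4145.

\bibitem{Bers} L. Bers, Automorphic forms and Poincar\'e series for infinitely generated Fuchsian groups, \emph{Amer. J. Math.} 87 (1965), 196--214.

\bibitem{Delin} H. Delin, Pointwise estimates for the weighted Bergman projection kernel in $\C^n$, using a weighted $L^2$ estimate for the $\db$ equation, \emph{Ann. Inst. Fourier} 48 (1998), 967--997.

\bibitem{Demailly82} J.-P. Demailly, Estimations $L^2$ pour l'op\'erateur $\db$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete, \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} 15 (1982), 457--511.

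\bibitem{Demailly92} J.-P. Demailly, Singular Hermitian metrics on positive line bundles, in \emph{Complex algebraic varieties (Bayreuth, 1990)}, Lecture Notes in Math. 1507, Springer, 1992, 87--104.

\bibitem{DF} H. Donnelly and C. Fefferman, $L^2$-cohomology and index theorem for the Bergman metric, \emph{Ann. of Math. (2)} 118 (1983), 593--618.

\bibitem{Earle} C.~J. Earle, Some remarks on Poincar\'e series, \emph{Compositio Math.} 21 (1969), 167--176.

\bibitem{HWW} P. Hochs, B.-L. Wang and H. Wang, An equivariant Atiyah--Patodi--Singer index theorem for proper actions II: the $K$-theoretic index, arXiv preprint, June 2020.

\bibitem{Hormander} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, third edition, North-Holland, 1990.

\bibitem{ILMM} L. Ioos, W. Lu, X. Ma and G. Marinescu, Bergman kernels and Poincar\'e series, arXiv:2603.04842.

\bibitem{Kollar} J. Koll\'ar, \emph{Shafarevich maps and automorphic forms}, Princeton University Press, 1995.

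\bibitem{LZ} Z. Lu and S. Zelditch, Szeg\H o kernels and Poincar\'e series, \emph{J. Anal. Math.} 130 (2016), 167--184.

\bibitem{MM} X. Ma and G. Marinescu, Exponential estimate for the asymptotics of Bergman kernels, \emph{Math. Ann.} 362 (2015), 1327--1347.

\bibitem{Paun} M. P\u aun, Siu's invariance of plurigenera: a one-tower proof, \emph{J. Differential Geom.} 76 (2007), 485--493.

\bibitem{Siu} Y.-T. Siu, Invariance of plurigenera, \emph{Invent. Math.} 134 (1998), 661--673.

\bibitem{Skoda} H. Skoda, Sous-ensembles analytiques d'ordre fini ou infini dans $\C^n$, \emph{Bull. Soc. Math. France} 100 (1972), 353--408.

\bibitem{Tsuji} H. Tsuji, Dynamical construction of K\"ahler--Einstein metrics, \emph{Nagoya Math. J.} 199 (2010), 107--122.

\bibitem{Wolf} J.~A. Wolf, Completeness of Poincar\'e series for automorphic cohomology, \emph{Ann. of Math. (2)} 109 (1979), 545--567.

\end{thebibliography}

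\end{document}
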